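\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{examples}[lemma]{Examples}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}
\newcommand{\cotens}{\mathbin{\square}}
\newcommand{\co}{{\rm co}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Cotor}{{\rm Cotor}}
\newcommand{\YD}[1]{{}^H{\cal YD}_{#1}}

\begin{document}
\title{Total integrals and the exact affineness criterion\\ for quantum Yetter-Drinfel'd modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $A$ be an $H$-bicomodule algebra with quantum coinvariants $B$. Menini and Militaru proved that $-\ot_BA:{\cal M}_B\to\YD A$ is an equivalence if there is a total quantum integral and the canonical map is surjective. They asked whether the integral is necessary. We show that it is not, over any field, and we replace their hypotheses by necessary and sufficient ones. We also characterize the finite dimensional Hopf algebras for which their converse holds: over the algebraic closure, the Yetter-Drinfel'd modules must generate the stable category of comodules as a thick subcategory. The converse holds for all coquasitriangular Hopf algebras and for quantum Borel algebras, and it fails for the small quantum groups $u_q(\mathfrak g)$. Over a commutative ring, we remove the projectivity hypothesis from their theorem.
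\end{abstract}

\section{Introduction}
An integral on a Hopf algebra is a device for averaging, and Doi's total integrals \cite{D} extend this device to comodule algebras. Their best known use is Schneider's theorem \cite{Sch}, the noncommutative form of the affineness criterion of Cline, Parshall, Scott and Oberst. Let $H$ be a Hopf algebra with bijective antipode over a field, and let $A$ be a comodule algebra with coinvariants $B$. The theorem says that induction from $B$-modules to relative Hopf modules is an equivalence if and only if there is a total integral $H\to A$ and the canonical map is surjective.

Menini and Militaru extended one half of this result to the category $\YD A$ of quantum Yetter-Drinfel'd modules over a bicomodule algebra $A$. Here
\[
B=\{a\in A\mid S^{-1}(a_1)a_{-1}\ot a_0=1\ot a\},
\]
and the canonical map is
\[
\beta:A\ot_BA\to H\ot A,\qquad \beta(a\ot b)=S^{-1}(b_1)b_{-1}\ot ab_0 .
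\]

\begin{theorem}[{\cite[Theorem 4.15]{MM}}]\label{MM}
Let $H$ have bijective antipode and be projective over the commutative base ring. If there is a total quantum integral $\gamma:H\to\Hom(H,A)$ and $\beta$ is surjective, then the induction functor $-\ot_BA:{\cal M}_B\to\YD A$ is an equivalence.
\end{theorem}

The induction functor is an equivalence exactly when $\beta$ is bijective and $A$ is faithfully flat as a left $B$-module \cite[Proposition 4.11]{MM}. The missing half of Schneider's theorem was left in \cite{MM} as an open problem: \emph{over a field, does the equivalence force the existence of a total quantum integral?}

Later work treated general entwining structures, of which $\YD A$ is an instance. Brzezi\'nski and Hajac \cite{BH} related unital colinear maps to coflatness and proved that principal extensions are faithfully flat. Schauenburg and Schneider \cite{SS} characterized projective Galois extensions by a colinear splitting of the lifted canonical map. They showed that surjectivity suffices when the coalgebra is projective as a comodule, and that faithfully flat Hopf-Galois extensions over a field are equivariantly projective if the antipode is bijective. These results do not decide the problem above, and we know of no published answer to it.

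We shall answer it and find the exact form of Theorem \ref{MM}. The algebra $A$ carries a left and a right Verma coaction,
\begin{equation}\label{verma}
A^l:\ a\mapsto S^{-1}(a_1)a_{-1}\ot a_0,\qquad
A^r:\ a\mapsto a_0\ot S^{-2}(a_1)S(a_{-1}).
\end{equation}
A colinear map $H\to A^l$ (resp.\ $H\to A^r$) sending $1$ to $1$ will be called a \emph{left} (resp.\ \emph{right}) \emph{total integral}. Over a field we prove the following.
\begin{enumerate}
\item The induction functor is an equivalence if and only if there is a right total integral and $\beta$ is surjective over the coradical, in the sense of Theorem \ref{aff}. For co-Frobenius $H$ this becomes: there is a left total integral and $\beta$ is surjective. Without a hypothesis on $H$, the latter condition is neither necessary nor sufficient (Theorem \ref{jordan}).
\item The problem has a positive answer whenever Yetter-Drinfel'd modules detect injectivity of comodules (Definition \ref{det}). This covers all coquasitriangular Hopf algebras, all connected ones, and the quantum Borel algebras.
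\item For finite dimensional $H$ this detection property is also necessary, and it is equivalent to a generation property of the modules over the Drinfel'd double (Theorem \ref{class}).
\item The answer is negative over every field, even with $H$ and $A$ finite dimensional (Theorem \ref{wreath}). It is also negative for $H=u_q(\mathfrak g)$, for every simple $\mathfrak g$, under the usual restrictions on the order of $q$ (Theorem \ref{small}).
\end{enumerate}
In addition, Proposition \ref{ring} shows that Theorem \ref{MM} needs neither projectivity nor flatness of $H$.

\section{Preliminary results}
Except in Proposition \ref{ring}, $k$ is a field, with algebraic closure $\bar k$. Throughout, $H$ is a Hopf algebra with bijective antipode $S$ and $A$ is an $H$-bicomodule algebra. We omit summation signs and write $\Delta(h)=h_{(1)}\ot h_{(2)}$. Left coactions are written $v\mapsto v_{-1}\ot v_0$ and right coactions $w\mapsto w_0\ot w_1$. Comodules are left comodules unless we say otherwise, and $V^\co$ is the space of coinvariants of $V$.

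\subsection{Comodules and bicomodules}
We use the following standard facts (see \cite{DNR,T}). A comodule is injective if and only if it is a direct summand of a cofree comodule, if and only if it is coflat. The derived functors of the cotensor product $W\cotens V$, in either variable, are denoted by $\Cotor^i(W,V)$. A right comodule $W$ is injective if and only if $\Cotor^1(W,V)=0$ for all simple $V$, and symmetrically. The tensor product of a cofree comodule with any comodule is cofree.

If $H$ is co-Frobenius, then on both sides $H$ is a generator, injective comodules are projective, and finite dimensional comodules have finite dimensional injective hulls \cite[Chapters 3 and 5]{DNR}. Finite dimensional Hopf algebras are co-Frobenius, and over them the dual of a finite dimensional cofree comodule is cofree.

Bicomodules are the comodules over the Hopf algebra $H\ot H^{\rm cop}$, so these facts apply to them too. If $E$ is a finite dimensional bicomodule, then $E^\vee$ denotes $E^*$ with the bicomodule structure for which the evaluation $E^\vee\ot E\to k$ and the coevaluation $k\to E\ot E^\vee$ are bicolinear.

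\subsection{Quantum Yetter-Drinfel'd modules}
Let $X$ be a bicomodule, $V$ a left comodule and $W$ a right comodule. We define a left comodule $V\tl X=V\ot X$ and a right comodule $X\tr W=X\ot W$ by
\begin{align*}
v\ot x&\mapsto S^{-1}(x_1)v_{-1}x_{-1}\ot v_0\ot x_0,\\
x\ot w&\mapsto x_0\ot w_0\ot S^{-2}(x_1)w_1S(x_{-1}).
\end{align*}
Then $(V\tl X)\tl X'=V\tl(X\ot X')$. We put $X^l=k\tl X$ and $X^r=X\tr k$, in agreement with \eqref{verma}.

An object of $\YD A$ is a left comodule and right $A$-module $M$ whose action $M\tl A\to M$ is colinear. The objects of $\YD H$ are the Yetter-Drinfel'd modules. The functor $V\mapsto V\tl A$ is left adjoint to the forgetful functor from $\YD A$ to comodules. In particular $A=A^l$ represents the functor $(-)^\co$ on $\YD A$, and its endomorphism ring is $B$.

\begin{lemma}\label{basic}
Let $X$, $V$, $W$ be as above and let $Y\in\YD H$.
\begin{enumerate}
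\item The map $u(h\ot x)=S^{-1}(x_1)hx_{-1}\ot x_0$ is an isomorphism from $H\tl X$ to the cofree comodule $H\ot X$. Hence $-\tl X$ preserves cofree and injective comodules. If $X$ is a cofree bicomodule, then $V\tl X$ is cofree.
\item $\Cotor^i(W,V\tl X)\cong\Cotor^i(X\tr W,V)$ for all $i\ge0$. For $i=0$ the isomorphism permutes the tensor factors.
\item $(V\ot Y)\tl X\cong(V\tl X)\ot Y$ as comodules.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The map $u$ is the coaction followed by $\Id\ot\varepsilon\ot\Id$, so it is colinear. Its inverse is
\[
u^{-1}(h\ot x)=S^{-2}(x_1)hS(x_{-1})\ot x_0 .
\]
The cofree bicomodule of rank one is $X'\ot X''$, where $X'$ is $H$ with trivial right coaction and $X''$ is $H$ with trivial left coaction. Since $V\tl X'=V\ot H$ is cofree, the last assertion follows.

2. An element $\sum w\ot v\ot x$ lies in $W\cotens(V\tl X)$ when
\[
\textstyle\sum w_0\ot w_1\ot v\ot x=\sum w\ot S^{-1}(x_1)v_{-1}x_{-1}\ot v_0\ot x_0 .
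\]
Applying $u^{-1}$ to the second and fourth factors gives the equation defining $(X\tr W)\cotens V$. This settles $i=0$. The general case follows because $-\tl X$ carries injective resolutions to injective resolutions.

3. The map $v\ot y\ot x\mapsto v\ot x_0\ot yx_{-1}$ has the inverse $v\ot x\ot y\mapsto v\ot yS(x_{-1})\ot x_0$. The coaction sends $yh$ to $S^{-1}(h_{(3)})y_{-1}h_{(1)}\ot y_0h_{(2)}$. Hence it sends $v\ot x_0\ot yx_{-1}$ to
\begin{multline*}
S^{-1}(x_1)v_{-1}x_{-1}S^{-1}(x_{-2})y_{-1}x_{-4}\ot v_0\ot x_0\ot y_0x_{-3}\\
=S^{-1}(x_1)v_{-1}y_{-1}x_{-2}\ot v_0\ot x_0\ot y_0x_{-1},
\end{multline*}
which is the required colinearity.
\end{proof}

For a left comodule $M$, let $M^\circ$ be $M$ with the right coaction $m\mapsto m_0\ot S^{-1}(m_{-1})$. This defines an isomorphism between the categories of left and right comodules. Take $X=M$ in part 2, with trivial left coaction and right coaction $m\mapsto m_0\ot S(m_{-1})$. We obtain
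\begin{equation}\label{circ}
\Cotor^i(M^\circ,V)\cong\Cotor^i(k,M\ot V).
\end{equation}

For $X=A$, the map $u$ is an isomorphism in $\YD A$, where the action on $H\ot A$ is
\[
(h\ot a)b=S^{-1}(b_1)hb_{-1}\ot ab_0 .
\]
We have $(H\ot A)^\co=1\ot A$ and $\beta(a\ot b)=(1\ot a)b$. Thus $\beta$ is the counit, at $H\ot A$, of the adjunction between $-\ot_BA$ and $(-)^\co$.

\section{Total integrals of a bicomodule algebra}
Recall from \cite{MM} that a \emph{total quantum integral} is a linear map $\gamma:H\to\Hom(H,A)$ such that $\gamma(h_{(1)})(h_{(2)})=\varepsilon(h)1$ and
\[
g_{(1)}\ot\gamma(g_{(2)})(h)=
S^{-1}\bigl(\gamma(g)(h_{(1)})_1\bigr)\,h_{(2)}\,\gamma(g)(h_{(1)})_{-1}\ot\gamma(g)(h_{(1)})_0
\]
for all $g,h\in H$. Such a map exists over $k$ if and only if one exists after extending scalars to $\bar k$. To descend, restrict the arguments to $H$ and apply a $k$-linear retraction $\bar k\to k$ to the values.

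We now compare this notion with left and right total integrals. The next lemma is essentially \cite[Lemma 2.4]{BH}, which goes back to \cite{D}.

\begin{lemma}\label{onesided}
\begin{enumerate}
\item $A$ has a left total integral if and only if $A^l$ is injective.
\item $A$ has a right total integral if and only if $A^r$ is injective, if and only if $(-)^\co$ is exact on $\YD A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $A^l$ or $A^r$ is injective, the unit $k\to A$ extends colinearly to $H$. If $\varphi$ is a left total integral, then $h\ot a\mapsto\varphi(h)a$ is a colinear retraction of the cofree comodule $H\tl A$ onto $A^l=k1\tl A$. This proves part 1.

Let $\psi$ be a right total integral, $M\in\YD A$ and $m\in M$. Then $\psi(m_{-1})\ot m_0\in A^r\cotens M$, so $m_0\ot\psi(m_{-1})\in(M\tl A)^\co$ by Lemma \ref{basic}. Hence $m\mapsto m_0\psi(m_{-1})$ is a natural projection of $M$ onto $M^\co$, and $(-)^\co$ is exact. If $(-)^\co$ is exact, so is the functor $A^r\cotens-\cong(-\tl A)^\co$, and $A^r$ is injective.
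\end{proof}

\begin{proposition}\label{gamma}
If $A$ has a total quantum integral, then every object of $\YD A$ is an injective comodule, and $A$ has left and right total integrals. Conversely, if $k=\bar k$ and $V\tl A$ is injective for every comodule $V$, then $A$ has a total quantum integral.
\end{proposition}

\begin{proof}
Give $G=H\tl A$ the right coaction $h\ot a\mapsto h_{(1)}\ot a\ot h_{(2)}$. Under $u$ this is the bicomodule $H\ot A$ of \cite[Theorem 3.6]{MM}. That theorem states that a total quantum integral exists if and only if the left coaction $G\to H\ot G$ has a bicolinear retraction, and that in this case all objects of $\YD A$ are injective comodules. The first assertion follows from this and Lemma \ref{onesided}.

For the converse it suffices to show that $G$ is an injective bicomodule. Take an exact sequence $0\to G\to I\to N\to0$ of bicomodules with $I$ injective. It splits as a sequence of right comodules, since $G$ is right cofree. For every comodule $V$ we therefore have an exact sequence of left comodules
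\[
0\to G\cotens V\to I\cotens V\to N\cotens V\to0 .
\]
It splits, because $G\cotens V\cong V\tl A$ is injective.

As $k=\bar k$, every simple bicomodule has the form $U\ot V^*$ with $U$ and $V$ simple left comodules. Bicolinear maps $U\ot V^*\to N$ are the same as colinear maps $U\to N\cotens V$, so they all lift to $I$. Thus $\Ext^1(-,G)$ vanishes on simple bicomodules, and $G$ is injective.
\end{proof}

For relative Hopf modules, one total integral makes every module an injective comodule. The proof moves an arbitrary comodule past $A$. By Lemma \ref{basic}, in the quantum case we can still move Yetter-Drinfel'd modules, and this suggests the following condition.

\begin{definition}\label{det}
For $k=\bar k$, we call $H$ \emph{YD-detecting} if a right comodule $W$ is injective whenever $\Cotor^i(W,Y)=0$ for all $i\ge1$ and all $Y\in\YD H$. For general $k$, we call $H$ YD-detecting if $\bar k\ot H$ is.
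\end{definition}

\begin{examples}\label{ex}
Cosemisimple Hopf algebras are clearly YD-detecting. So is $H$ if, over $\bar k$, every simple comodule admits a Yetter-Drinfel'd structure. This applies in the following cases.

1. $H$ is coquasitriangular, since then every comodule admits such a structure. Examples are the commutative Hopf algebras and the duals of finite dimensional quasitriangular ones.

2. $H$ is connected, since then $k$ is the only simple comodule.

3. $H$ is a quantum Borel algebra $U_q(\mathfrak b)$ or $u_q(\mathfrak b)$, or a Taft algebra. Here $H$ is generated by grouplikes $K_i^{\pm1}$ and elements $E_i$ with $\Delta(E_i)=E_i\ot1+K_i\ot E_i$. A simple comodule is $kg$ with $g$ grouplike, and $gE_i=c_iE_ig$ for scalars $c_i$. The character $K_i\mapsto c_i$, $E_i\mapsto0$ makes $kg$ a Yetter-Drinfel'd module.
\end{examples}

\begin{theorem}\label{doi}
\begin{enumerate}
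\item If $H$ is co-Frobenius, then $A$ has a left total integral if and only if it has a right one.
\item If $H$ is YD-detecting and $A$ has a left or a right total integral, then $A$ has a total quantum integral.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $I\subseteq H$ be an injective hull of the right comodule $k1$. It is a finite dimensional direct summand of $H$, and evaluation at $1$ is an epimorphism $I^*\to k$ of left comodules. If $A^l$ is injective, then it is projective, so $I^*\tl A\to A^l$ splits. Hence $1$ lifts to
\[
(I^*\tl A)^\co\cong A^r\cotens I^*\cong\Hom^H(I,A^r).
\]
We obtain a colinear map $I\to A^r$ sending $1$ to $1$, and it extends to $H$. For the converse, take for $I$ an injective hull of the left comodule $k1$, split $A\tr I^*\to A^r$, and use $(A\tr I^*)\cotens k\cong I^*\cotens A^l$.

2. We may assume $k=\bar k$. By Proposition \ref{gamma} we must show that every $V\tl A$ is injective. Let $Y\in\YD H$ and $i\ge1$.

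Suppose first that $A^l$ is injective. Then so is $Y\tl A\cong A^l\ot Y$. For every right comodule $W$ we get
\[
\Cotor^i(A\tr W,Y)\cong\Cotor^i(W,Y\tl A)=0,
\]
so $A\tr W$ is injective. Therefore $\Cotor^1(W,V\tl A)\cong\Cotor^1(A\tr W,V)=0$ for all $W$, and $V\tl A$ is injective.

Suppose now that $A^r$ is injective. By \eqref{circ} and Lemma \ref{basic},
\[
\Cotor^i((V\tl A)^\circ,Y)\cong\Cotor^i(k,(V\ot Y)\tl A)\cong\Cotor^i(A^r,V\ot Y)=0 .
\]
Hence $(V\tl A)^\circ$ is injective, and so is $V\tl A$.
\end{proof}

\section{The affineness criterion}
\begin{lemma}\label{progen}
The induction functor is an equivalence if and only if $A$ has a right total integral and $M^\co\ne0$ for every nonzero $M\in\YD A$.
\end{lemma}

\begin{proof}
The functor $(-)^\co$ is represented by $A$ and preserves direct sums. By the Gabriel-Mitchell theorem it is an equivalence onto ${\cal M}_B$ exactly when $A$ is a projective generator. This means that $(-)^\co$ is exact and kills no nonzero object. Now apply Lemma \ref{onesided}.
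\end{proof}

Let $H_0$ be the coradical of $H$, and let
\[
A_\circ=\{a\in A\mid a_0\ot S^{-2}(a_1)S(a_{-1})\in A\ot H_0\}
\]
be the socle of $A^r$.

\begin{theorem}\label{aff}
Let $H$ be a Hopf algebra with bijective antipode over a field and $A$ an $H$-bicomodule algebra. The following statements are equivalent:
\begin{enumerate}
\item the induction functor $-\ot_BA:{\cal M}_B\to\YD A$ is an equivalence;
\item $A$ has a right total integral, and $H_0\ot1$ lies in the span of the elements $\beta(a\ot b)$ with $a\in A_\circ$, $b\in A$.
\end{enumerate}
If $H$ is co-Frobenius or YD-detecting, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item $A$ has a left total integral and $\beta$ is surjective.
\end{enumerate}
If $H$ is YD-detecting, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item $A$ has a total quantum integral and $\beta$ is surjective.
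\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=u(H_0\tl A)$, which is the $A$-submodule of $H\ot A$ generated by $H_0\ot1$. The formula for $u^{-1}$ shows that $N^\co=1\ot A_\circ$. So the second condition in 2) says that $N=N^\co A$.

$1)\Rightarrow2)$ There is a right total integral by Lemma \ref{progen}. Every object is generated by its coinvariants, so $N=N^\co A$. For the same reason $\beta$ is surjective.

$2)\Rightarrow1)$ A nonzero $M\in\YD A$ has a simple subcomodule, which is a quotient of $H_0$. By adjunction there is a nonzero morphism $N\cong H_0\tl A\to M$. It cannot vanish on $N^\co$, so $M^\co\ne0$ and Lemma \ref{progen} applies.

Let $H$ be co-Frobenius. Then $1)\Rightarrow3)$ follows from Theorem \ref{doi}. Assume 3). The same theorem gives a right total integral. Since the comodule $H$ is a generator, every nonzero $M\in\YD A$ receives a nonzero morphism from $H\tl A\cong H\ot A$. This object is generated by its coinvariants, as $\beta$ is surjective. Hence $M^\co\neq0$ and 1) holds.

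Let $H$ be YD-detecting. Theorem \ref{doi} and Proposition \ref{gamma} give $1)\Rightarrow4)$ and $3)\Leftrightarrow4)$. Finally, $4)\Rightarrow1)$ is Theorem \ref{MM}.
\end{proof}

The equivalence of 1) and 2) is a Morita-type argument, in the spirit of the criteria for corings in \cite{BV}. In the co-Frobenius case, the sufficiency of a right total integral together with the surjectivity of $\beta$ can also be deduced from the Kreimer-Takeuchi theorem of \cite{SS}.

\begin{proposition}\label{ring}
Theorem \ref{MM} holds over any commutative ring $k$, with no assumption on the $k$-module $H$.
\end{proposition}

\begin{proof}
We use two results of \cite{MM} that require only $\gamma$. First, the unit of the adjunction is bijective \cite[Theorem 4.12]{MM}. Second, for $M\in\YD A$ and $m\in M$, the map
\[
f_m:H\ot A\to M,\qquad f_m(h\ot a)=m_0\,\gamma\bigl(S^{-2}(a_1)hS(a_{-1})\bigr)(m_{-1})\,a_0
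\]
is a morphism, and $m=\sum_jf_{m^j}(h^j\ot1)$ whenever $m_{-1}\ot m_0=\sum_jh^j\ot m^j$ \cite[Theorem 3.9 and its proof]{MM}.

Let $N\subseteq M$ be an $A$-submodule which the coaction maps into the image of $H\ot N$. We claim that $N=(N\cap M^\co)A$. For $m\in N$ we can choose all $m^j$ in $N$, and then each $f_{m^j}$ takes values in $N$. As $\beta$ is surjective, $h^j\ot1$ is a sum of elements $(1\ot a)b$. So $m$ is a sum of elements $f_{m^j}(1\ot a)b$ with $f_{m^j}(1\ot a)\in N\cap M^\co$, as claimed.

Taking $N=M$ shows that the counit $M^\co\ot_BA\to M$ is surjective. The claim also applies to its kernel, by right exactness of $H\ot-$. Since the unit is bijective, the coinvariants of $M^\co\ot_BA$ are the elements $m\ot1$. Thus the kernel contains no nonzero coinvariant, and it is zero.
\end{proof}

\section{The converse for finite dimensional Hopf algebras}
In finite dimension, the Galois condition can always be achieved by passing to a matrix algebra.

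\begin{lemma}\label{matrix}
Let $H$ be finite dimensional and let $R$ be a bicomodule algebra with a left total integral. For some $n$, the algebra $A={\rm M}_n(R)$ has a bicomodule algebra structure such that:
\begin{enumerate}
\item the induction functor of $A$ is an equivalence;
\item if $A$ has a total quantum integral, then so has $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the cofree bicomodule of rank one and $E=k\oplus P$. Choose a basis $e_0\in k$, $e_1,\dots,e_{n-1}\in P$, with dual basis $e^i$. On the bicomodule $A=E\ot R\ot E^\vee$ put
\[
(e\ot r\ot f)(e'\ot r'\ot f')=f(e')\,e\ot rr'\ot f' .
\]
The elements $e_{ij}=e_i\ot1\ot e^j$ are matrix units. The product and the unit $\sum e_{ii}$ are bicolinear, because evaluation and coevaluation are. As a bicomodule, $A$ is the direct sum of $R$ and a cofree bicomodule.

1. By Lemmas \ref{basic} and \ref{onesided}, $A^l$ is injective. So $A$ has a right total integral by Theorem \ref{doi}. Let $0\ne M\in\YD A$. Then $Me_{00}\neq0$, and it is a subcomodule, since both coactions are trivial on $e_{00}$. The map
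\[
Me_{00}\tl P^\vee\to M,\qquad m\ot e^j\mapsto me_{0j}
\]
is colinear. It is injective, as one sees by multiplying on the right by $e_{j0}$. Its source is nonzero and cofree by Lemma \ref{basic}, so $M^\co\neq0$. Lemma \ref{progen} applies.

2. We may assume $k=\bar k$. Each $V\tl R$ is a direct summand of the injective comodule $V\tl A$, so Proposition \ref{gamma} applies.
\end{proof}

Call a class of finite dimensional comodules \emph{thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two.

\begin{theorem}\label{class}
Let $H$ be a finite dimensional Hopf algebra over a field. The following statements are equivalent:
\begin{enumerate}
\item every bicomodule algebra whose induction functor is an equivalence has a total quantum integral;
\item every bicomodule algebra with a left total integral has a total quantum integral;
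\item over $\bar k$, the smallest thick class ${\cal T}$ containing the finite dimensional Yetter-Drinfel'd modules contains all finite dimensional comodules;
\item $H$ is YD-detecting.
\end{enumerate}
\end{theorem}

Since $H\tl H$ is a cofree Yetter-Drinfel'd module, ${\cal T}$ contains all finite dimensional injective comodules. So 3) says that, over $\bar k$, the restrictions of the modules over the Drinfel'd double generate the stable category of $H^*$ as a thick subcategory. This differs from the central generation of thick tensor ideals studied in \cite{NP}, since we do not close under tensor products.

\begin{proof}
$1)\Rightarrow2)$ is Lemma \ref{matrix}, and $4)\Rightarrow1)$ is part of Theorem \ref{aff}.

$2)\Rightarrow3)$ We construct a single test algebra. Let $L=H^\vee$ and let $\lambda:L\to k$ be evaluation at $1$, a bicolinear map. We need two properties of $L$.

First, $L$ is a right $H$-module by $(fh)(h')=f(hh')$. This action is built from the coevaluation, the product of $H$ and the evaluation, so it is bicolinear. Hence $V\tl L\in\YD H$ for every comodule $V$.

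Second, the element $\varepsilon\in L$ is coinvariant in $L^l$. Indeed, the map $\varepsilon:H^l\to k$ is colinear, because $S^{-1}(h_{(2)})h_{(1)}=\varepsilon(h)1$. The coevaluation followed by $\varepsilon\tl L$ is then a colinear map $k\to H^l\tl L\to L^l$, and it sends $1$ to $\varepsilon$.

Embed $L$ in a finite dimensional cofree bicomodule $Q$. Put $X=Q/\ker\lambda$ and $N=Q/L$, and let $e\in X$ be the class of $\varepsilon$. Then $ke=L/\ker\lambda$ is a trivial bicomodule and $X/ke=N$. Therefore
\[
R=T(X)/(e-1),
\]
where $T(X)$ is the tensor algebra, is a bicomodule algebra. As $Q^l$ is injective, $1\mapsto\varepsilon$ extends to a colinear map $H\to Q^l$. Its composite with $Q^l\to X^l\to R^l$ is a left total integral. By 2), $R$ has a total quantum integral. All of this survives extension of scalars, so from now on we assume $k=\bar k$.

Let $F_n\subseteq R$ be the image of $X^{\ot n}$. These subbicomodules form an exhaustive increasing filtration with $F_0=k$. Since $R$ is the tensor algebra of any linear complement of $ke$ in $X$, we have $F_n/F_{n-1}\cong N^{\ot n}$.

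Let $V$ be a finite dimensional comodule. The exact sequence
\[
0\to V\tl L\to V\tl Q\to V\tl N\to0
\]
has a Yetter-Drinfel'd module on the left and a cofree comodule in the middle, so $V\tl N\in{\cal T}$. Applying this to $V\tl N^{\ot(n-1)}$ gives $V\tl N^{\ot n}\in{\cal T}$ for $n\ge1$. Hence $V\tl(F_n/F_0)\in{\cal T}$ for all $n$.

By Proposition \ref{gamma}, $V\tl R$ is injective. It therefore contains an injective hull $I$ of $V=V\tl F_0$. Being finite dimensional, $I$ lies in some $V\tl F_n$, of which it is a direct summand. Then $I/V$ is a direct summand of $V\tl(F_n/F_0)$. So $I/V$ and $I$ belong to ${\cal T}$, and $V\in{\cal T}$.

$3)\Rightarrow4)$ Let $k=\bar k$ and let $W$ be as in Definition \ref{det}. The finite dimensional $V$ with $\Cotor^i(W,V)=0$ for all large $i$ form a thick class. By 3) it contains the finitely many simple comodules. So $W$ has a finite injective resolution. The resolution splits, since injective comodules are projective, and $W$ is injective.
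\end{proof}

We now give two families for which these conditions fail. The Hopf algebras in the first are dual to those used by Plavnik and Witherspoon \cite{PW}, following \cite{BW}, to show that projectivity of a tensor product can depend on the order of the factors.

\begin{theorem}\label{wreath}
Over every field there are a finite dimensional Hopf algebra $H$ and a finite dimensional bicomodule algebra $A$ such that the induction functor is an equivalence, but $A$ has no total quantum integral.
\end{theorem}

\begin{proof}
Let $D$ be a finite dimensional Hopf algebra that is not cosemisimple. One may take Sweedler's algebra if ${\rm char}\,k\ne2$, and $k[x]/(x^2)$ with $x$ primitive if ${\rm char}\,k=2$. Let $H=(D\ot D)\rtimes\langle g\rangle$, where $g$ is a grouplike of order two interchanging $D_1=D\ot1$ and $D_2=1\ot D$. Let $R=D_1\ot D_2$, with left coaction given by $\Delta$ on $D_1$ and right coaction given by $\Delta$ on $D_2$.

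The map $d\ot d'\mapsto S^{-1}(d')d$ is a colinear bijection from $R^l$ to the direct summand $D_1D_2$ of $H$. So $R$ has a left total integral. By Lemma \ref{matrix} and Proposition \ref{gamma}, it remains to show that $kg\tl R$ is not injective.

If it were, there would be a colinear map $H\to kg\tl R$ with $g\mapsto g\ot1$. Compose it with the colinear map
\[
kg\tl R\to H,\qquad g\ot d\ot d'\mapsto S^{-1}(d')gd,
\]
whose image lies in $D_2gD_1=gD_1$. The composite has the form $h\mapsto h_{(1)}f(h_{(2)})$ with $f\in H^*$ and $f(g)=1$. It maps the subcoalgebra $gD_2$ into $gD_2\cap gD_1=kg$. Thus $d\mapsto f(gd)$ is an integral on $D_2$ with value $1$ at $1$. This makes $D$ cosemisimple, a contradiction.
\end{proof}

\begin{theorem}\label{small}
Let $\mathfrak g$ be a simple complex Lie algebra. Let $q\in\mathbb C$ be a root of unity of odd order $\ell>1$, prime to the determinant of the symmetrized Cartan matrix. Then $H=u_q(\mathfrak g)$ has a bicomodule algebra whose induction functor is an equivalence and which has no total quantum integral.
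\end{theorem}

\begin{proof}
We use the generators $E_i$, $F_i$, $K_i$, with $K_i^\ell=1$ and
\[
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .
\]
Let $\Gamma$ be the group generated by the $K_i$. Let $H^\ge$ and $H^\le$ be the Borel subalgebras, and denote by $\pi$ their Hopf projections onto $\mathbb C\Gamma$. We need three known facts.
\begin{enumerate}
\item[(a)] $H$ has $R$-matrices ${\cal R}\in H^\le\ot H^\ge$ and ${\cal R}'={\cal R}_{21}^{-1}$, whose Cartan parts $(\Id\ot\pi){\cal R}$ and $(\Id\ot\pi){\cal R}'$ are mutually inverse. Moreover $H$ is factorizable \cite{Ly}.
\item[(b)] By factorizability \cite{Sch2}, every Yetter-Drinfel'd module comes from a right $H\ot H$-module $Y$, with coaction $y\mapsto(1\ot y){\cal R}_{12}{\cal R}'_{13}$.
\item[(c)] For some character $\chi$ of $H^\ge$, the module $\mathbb C_\chi\ot_{H^\ge}H$ is projective. It is the Steinberg module \cite{APW,AW}.
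\end{enumerate}

Regard comodules as right $H^*$-modules. By (b), $H^*$ acts on Yetter-Drinfel'd modules through the algebra map
\[
\Phi:H^*\to H^\ge\ot H^\le,\qquad \Phi(f)=(f\ot\Id\ot\Id)({\cal R}_{12}{\cal R}'_{13}).
\]
This map is injective, because $H\tl H$ is a faithful $H^*$-module. To find its image, grade $H^\ge\ot H^\le$ by $\Gamma$ through the coaction
\[
b\ot b'\mapsto\pi(b_{(1)})\pi(b'_{(2)})\ot b_{(2)}\ot b'_{(1)} .
\]
The elements $E_i\ot1$, $K_i\ot1$ and $1\ot K_i$ have degree $K_i$, while $1\ot F_i$ has degree $K_i^{-1}$. We have $(\Id\ot\Delta){\cal R}={\cal R}_{13}{\cal R}_{12}$, and likewise for ${\cal R}'$. So when the coaction is applied to the last two legs of ${\cal R}_{12}{\cal R}'_{13}$, the two Cartan parts are adjacent and cancel. Hence $\Phi(H^*)$ lies in the neutral component. All components have dimension $\dim H^\ge\dim H^\le/|\Gamma|=\dim H$, so $\Phi(H^*)$ equals the neutral component.

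Let $\omega$ be the algebra automorphism of $H$ that interchanges $E_i$ with $F_i$ and inverts $K_i$. Let $\tau$ be the anti-automorphism that fixes $E_i$ and $F_i$ and inverts $K_i$. The algebra map $\iota=(S\tau\ot\omega)\Delta:H\to H\ot H$ satisfies
\[
\iota(K_i)=K_i\ot K_i^{-1},\qquad \iota(E_i)=-K_i^{-1}E_i\ot1+K_i\ot F_i .
\]
Thus $\iota(H^\ge)\subseteq\Phi(H^*)$, and $\Phi^{-1}\iota$ makes every comodule a right $H^\ge$-module. On a Yetter-Drinfel'd module $Y$ this action extends to $H$. As $H$ is free over $H^\ge$, fact (c) gives
\[
\Ext^i_{H^\ge}(\mathbb C_\chi,Y)\cong\Ext^i_H(\mathbb C_\chi\ot_{H^\ge}H,Y)=0\qquad(i\ge1).
\]

Suppose that condition 3) of Theorem \ref{class} holds. Then for every finite dimensional comodule $V$, the group $\Ext^i_{H^\ge}(\mathbb C_\chi,V)$ vanishes for large $i$. Every simple $H^\ge$-module is given by a character $\chi'\pi$, and it comes from the comodule defined by the character $(\chi'\pi\ot\varepsilon)\Phi$. So $\mathbb C_\chi$ has finite projective dimension over the self-injective algebra $H^\ge$, and it is projective. A Hopf algebra with a one dimensional projective module is semisimple, which $H^\ge$ is not. Hence condition 3) fails, and so does condition 1).
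\end{proof}

\begin{remark}\label{infinite}
Theorem \ref{class} does not extend to all Hopf algebras. Let $k=\mathbb C$ and $H=k[x]\rtimes\langle g\rangle$, with $x$ primitive, $g^2=1$ and $gxg=-x$. A comodule is a pair $(M_1,M_g)$ of torsion $k[[\xi]]$-modules. It is injective when both are divisible, and $\Cotor^1(k,M)=M_1/\xi M_1$.

Suppose that the induction functor of $A$ is an equivalence. Then $\Cotor^1(k,A^l)\cong\Cotor^1(A^r,k)=0$. So the component of $A^l$ containing $1$ is injective, and there is a left total integral. Every object of $\YD A$ is a quotient of a sum of copies of $A^l$, hence injective. By Proposition \ref{gamma}, statement 1) holds.

However, let $R=k[z]$ with coactions $z\mapsto x\ot1+1\ot z$ and $z\mapsto z\ot1-1\ot x$. Then $R^l\cong k[x]$ is injective, while $kg\tl R$ is a sum of copies of $kg$ and is not. So statement 2) fails.
\end{remark}

\section{Sharpness of the criterion}
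We now show that, for general $H$, statement 2) of Theorem \ref{aff} cannot be replaced by the surjectivity of $\beta$ together with a left total integral, a right one, or both. The example is modelled on the Beilinson-Bernstein theorem \cite{BB} for $\mathbb P^1$, where the global sections functor at the singular weight is exact but not faithful. The Hopf algebra is a bosonization of the Jordan plane, whose relation to $\mathfrak{sl}_2$ is described in \cite{ADP}. The proof uses neither of these works.

Let $k$ have characteristic zero and let $\mathbb N=\{0,1,2,\dots\}$. Let $H$ be the Ore extension of the commutative algebra $k[t^{\pm1},s]$ by an element $y$ with $[y,t^{-1}]=s$ and $[y,s]=0$. The formulas
\[
\Delta(t)=t\ot t,\qquad\Delta(s)=t\ot s+s\ot t^{-1},\qquad\Delta(y)=y\ot1+t^2\ot y
\]
respect the relations and make $H$ a pointed Hopf algebra, so $S$ is bijective. With $x=ts$ we have
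\[
\Delta(x)=x\ot1+t^2\ot x,\quad [y,x]=-x^2,\quad t^nyt^{-n}=y+nx,\quad S^2(y)=y-2x .
\]

Let ${\cal O}=k[a,b,c,d]/(ad-bc-1)$ be the coordinate ring of $SL_2$. Let $A'$ be its Ore extension by $z$, with $[z,a]=[z,b]=0$, $[z,c]=a$ and $[z,d]=b$. It is a left comodule algebra via
\begin{gather*}
\rho(a)=t\ot a+s\ot c,\qquad\rho(b)=t\ot b+s\ot d,\\
\rho(c)=t^{-1}\ot c,\qquad\rho(d)=t^{-1}\ot d,\qquad\rho(z)=y\ot1+t^2\ot z .
\end{gather*}
Indeed, $[\rho(z),\rho(c)]=s\ot c+t\ot a$ and $[\rho(z),\rho(a)]=([y,t]+t^2s)\ot a=0$, and similarly for $d$ and $b$.

For $\mu\in k$, make the polynomial ring $k[v]$ a right comodule algebra by
\[
v\mapsto v\ot t^{-2}+1\ot S(y+\mu x).
\]
The tensor product $A_\mu=A'\ot k[v]$ is then a bicomodule algebra.

\begin{theorem}\label{jordan}
The canonical map of $A_\mu$ is surjective for every $\mu$. Moreover:
\begin{enumerate}
\item for $\mu=0$ the induction functor is an equivalence, but there is no left total integral;
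\item for $\mu=-1$ there are left and right total integrals, but the induction functor is not an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: surjectivity.} The image of $\beta$ is stable under the right action and under left multiplication on the second factor. Suppose that it contains $h\ot1$. Acting by $a$, $b$, $c$, $d$ and using $ad-bc=1$, we find that it contains $ht^{\pm1}\ot1$ and $hs\ot1$. It then contains $hy\ot1=(h\ot1)z-ht^2\ot z$. Starting from $h=1$, we obtain all of $H\ot A_\mu$.

\emph{Step 2: total integrals.} Let $J\subseteq H$ be the subalgebra generated by $x$ and $y$. It has the basis $x^iy^j$ and is graded by $i+j$. Since $H=\bigoplus_nJt^n$ is a direct sum of left coideals, $J$ is injective. Each $R_\nu=k[y+\nu x]$ is a left coideal subalgebra. We claim that the product $R_\mu\ot R_\nu\to J$, which is colinear, is bijective if $\mu-\nu\notin\mathbb N$.

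Using the automorphism $x\mapsto x$, $y\mapsto y-\nu x$ of $J$, we may assume $\nu=0$. It suffices to show that for each $n$ the elements $p_j=(y+\mu x)^{n-j}y^j$, $0\le j\le n$, are linearly independent. Let $J$ act on a space with basis $(e_m)_{m\in\mathbb Z}$ by $xe_m=e_{m+1}$ and $ye_m=-me_{m+1}$. Then $p_je_{-m}=0$ for $0\le m<j$, while
\[
p_je_{-j}=j!\prod_{r=0}^{n-j-1}(\mu-r)\;e_{n-j}\ne0 .
\]
This proves the claim.

By \eqref{verma}, the subspace $k[z,v]$ is a subcomodule of $A_\mu^l$ isomorphic to $R_\mu\ot R_0$. It is also a subcomodule of $A_\mu^r$ isomorphic to $(R_{-2}\ot R_\mu)^\circ$, because $S(S^{-2}(h)S(h'))=S^2(h')S^{-1}(h)$ and $S^2(y)=y-2x$. It contains $1$. Hence there is a left total integral if $\mu\notin\mathbb N$, and a right one if $-2-\mu\notin\mathbb N$.

\emph{Step 3: the equivalence for $\mu=0$.} Let $M$ be a nonzero quantum Yetter-Drinfel'd module. Say that $m\in M$ has weight $n$ if the coaction sends it to $t^n\ot m$. As $H$ is pointed, there is a nonzero $m$ of some weight $n$. The elements $mc$ and $md$ have weight $n-1$. They are not both zero, since $m=(md)a-(mc)b$.

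To raise the weight, put $w=v-z$ and $\kappa=\mu-n+1$. The coaction gives
\begin{align*}
mcw&\mapsto t^{n+1}\ot mcw+\bigl((y+\mu x)t^{n-1}-t^{n-1}y\bigr)\ot mc\\
&\quad=t^{n+1}\ot mcw+\kappa\,t^{n-1}x\ot mc,\\
ma&\mapsto t^{n+1}\ot ma+t^{n-1}x\ot mc .
\end{align*}
So $m'=m(cw-\kappa a)$ has weight $n+1$, and likewise $m''=m(dw-\kappa b)$. Since $cwd-dwc=1$, we have
\[
m'd-m''c=(n-\mu)m .
\]
For $\mu=0$ we can therefore lower any positive weight and raise any negative weight until we reach $0$. Hence $M^\co\ne0$. By Step 2 and Lemma \ref{progen}, the induction functor is an equivalence.

\emph{Step 4: the two failures.} Let $f=\sum_{j\le N}f_jz^j\in A'$, with $f_j\in{\cal O}$ and $f_N\ne0$. The term of $\rho(f)$ of highest degree in $y$ is $\rho(f_N)(y^N\ot1)\neq0$. So if $\rho(f)$ does not involve $y$, then $f\in{\cal O}$. It follows that
\begin{equation}\label{noweight}
f\in A',\quad\rho(f)=t\ot f\quad\Longrightarrow\quad f=0 .
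\end{equation}
Indeed, such an $f$ is a function on $SL_2$ invariant under left translation by upper unipotent matrices. It thus lies in $k[c,d]$, where only weights $\le0$ occur.

For an integer $\mu$, let $M_\mu$ be the right $A'$-module $A'$ with the coaction $f\mapsto(t^\mu\ot1)\rho(f)$, and let $v$ act by left multiplication by $z$. The relation $t^\mu y=(y+\mu x)t^\mu$ shows that $M_\mu\in\YD{A_\mu}$. By \eqref{noweight}, $M_{-1}^\co=0$. Together with Step 2 and Lemma \ref{progen}, this proves part 2.

Finally, let $\mu=0$ and suppose that there is a left total integral. Composing it with the morphism $A_0\to M_0$ that sends $1$ to $1$, we get a colinear map $\varphi:H\to A'$ with $\varphi(1)=1$. The element $f=\varphi(x)$ satisfies $\rho(f)=x\ot1+t^2\ot f$. Hence $f\in{\cal O}$ and $\rho(a-cf)=t\ot(a-cf)$. By \eqref{noweight} we have $a=cf$, which is false at the identity matrix. This completes part 1.
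\end{proof}

\section{Conclusions and outlooks}
For relative Hopf modules, one total integral gives both the exactness of coinvariants and the injectivity of all modules as comodules. For quantum Yetter-Drinfel'd modules the two properties separate. The affineness criterion needs only the first, and a total quantum integral imposes the second.

Theorem \ref{aff} describes the equivalences for every Hopf algebra with bijective antipode over a field. Theorem \ref{class} says for which finite dimensional Hopf algebras the hypotheses of Menini and Militaru are necessary. In infinite dimension we have only a sufficient condition for this, and Remark \ref{infinite} shows that a full characterization would have to take a different form.

\end{document}
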